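\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\round}{round}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
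\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Sparsity Threshold and the Rounded Error of\\ Spectral Group Synchronization Over Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral group synchronization estimates $n$ elements of a compact group from the leading eigenvectors of a matrix of noisy pairwise differences. Romanov and Gavish found its limiting error, up to rounding, when the average degree of the measurement graph exceeds a large power of $\log n$. We determine how sparse the graph can be. At average degree $b\log n$ their formula holds above an explicit signal-to-noise threshold $\gamma_*$, and the leading eigenvectors are uncorrelated with the signal below it. For large $b$ this is the classical threshold $\gamma_*=1$. For small $b$ it is strictly higher, it depends on the type of noise, and the error jumps there. We then show that deleting a vanishing fraction of the vertices restores the classical threshold and error whenever the average degree diverges, however slowly. Finally, we give an efficient rounding procedure for an arbitrary compact group, and compute the exact limit of the mean squared error after rounding. The representation need not be irreducible.
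\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Group synchronization is the problem of estimating elements $g_1,\ldots,g_n$ of a group $\Gr$ from noisy copies of the differences $g_ig_j^{-1}$, observed along the edges of a graph $\Lambda$. With $\Gr=\mathbb Z_2$ it is a model of community detection. With $\Gr=SO(3)$ it is a basic step in cryo-electron microscopy and in structure from motion. Measurements are often expensive, so that $\Lambda$ is sparse.

The spectral method of Singer \cite{Sin} arranges the measurements in a block matrix, using a $d$-dimensional unitary representation of $\Gr$. It computes the $d$ leading eigenvectors and rounds their blocks to the group. Romanov and Gavish \cite{RG} analyzed the method over a general compact group. In their model each pair is observed with probability $q$, each observation is replaced by a uniformly random element with probability $1-p$, and Gaussian noise is added. They showed that the squared error of the leading eigenspace undergoes a transition of Baik--Ben Arous--P\'ech\'e (BBP) type \cite{BBP,BN}: it tends to $2d\min(1,\gamma^{-2})$, where $\gamma$ is a signal-to-noise ratio.

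Their theorem has three restrictions. It assumes $npq\gg\log^c n$ for an unspecified constant $c>1$, which for finite $\gamma$ and no additive noise means an average degree $nq\gg\log^{2c}n$. It describes the eigenvectors but not the rounded estimates. And it requires an irreducible representation. Logarithmic degree, the rounding error and the reducible representation of $SO(2)$ are all explicitly left open in \cite{RG}. Later work made progress for scalar entries: the BBP transition was extended to $nq\gg\log n$ in \cite{DFW}, and the rounded error for cyclic and circle groups on the complete graph was found in \cite{CK}. Section~\ref{sec:known} gives a closer comparison.

This paper removes the three restrictions. The new phenomenon at logarithmic degree is a competition between the signal and a few vertices that carry unusually heavy measurements. Such vertices create eigenvalues outside the bulk, as is known for bounded scalar weights \cite{TY,ADK}. We locate these eigenvalues for unbounded matrix weights, and show that the method succeeds when the signal eigenvalue exceeds them and fails when it falls below them.

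\section{Notation and setup}\label{sec:setup}

\paragraph{Observations.}
Let $\Gr$ be a compact group with normalized Haar measure $dg$. Let $\F\in\{\R,\C\}$, and let $\pi:\Gr\to\F^{d\times d}$ be a continuous unitary representation. The unknown elements $g_1,\ldots,g_n$ are arbitrary. The graph $\Lambda$ on $[n]$ has independent edge indicators $a_{ij}$ of mean $q=q_n$. We write $D=nq$ and $\deg_i=\sum_ja_{ij}$.

\paragraph{Noise model.}
Independently for $i<j$, let $g_{ij}=g_ig_j^{-1}$ with probability $p=p_n$, and let $g_{ij}$ be Haar distributed otherwise. Let $\Ec_{ij}$ be independent $d\times d$ matrices with i.i.d.\ centered Gaussian entries over $\F$, of absolute second moment $1/d$. With $\sigma=\sigma_n\ge0$, we observe $\Lambda$ and
\[
y_{ij}=a_{ij}\big(\pi(g_{ij})+\sigma\Ec_{ij}\big),\qquad y_{ji}=y_{ij}^*.
\]

\paragraph{The plain and trimmed spectral methods.}
Let $Y=(y_{ij})$, with $y_{ii}=0$. (The choice $y_{ii}=I$ in \cite{RG} gives the same eigenvectors.) The \emph{plain} method returns an $nd\times d$ matrix $\tilde X$ of orthonormal eigenvectors for the $d$ largest eigenvalues of $Y$.

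For $T\subset[n]$, let $Y_T$ be obtained by zeroing the block rows and columns outside $T$. Let $\hat D$ be the average degree of $\Lambda$, and put $\hat s=\norm{Y}_F^2/(nd)$ and $\hat\eta=\hat D^{-1/4}$. Let $\hat T$ consist of the vertices $i$ with
\[
\deg_i\le(1+\hat\eta)\hat D,\qquad \Big\|\sum_jy_{ij}y_{ji}\Big\|\le(1+\hat\eta)\hat s,\qquad \max_j\norm{y_{ij}}\le\hat\eta\sqrt{\hat s}.
\]
The \emph{trimmed} method uses $Y_{\hat T}$ in place of $Y$. It needs no knowledge of $p,q,\sigma$. Removing heavy vertices is a standard way to control a norm up to a constant factor \cite{FO,LLV}; here we need the sharp constant.

\paragraph{Reconstruction quality.}
Let $X$ and $\hat X$ be the block columns formed by the $\pi(g_i)$ and by estimates $\pi(\hat g_i)$. As in \cite{RG}, the mean squared error and its proxy are
\[
MSE=\norm{\tfrac1nXX^*-\tfrac1n\hat X\hat X^*}_F^2,\qquad
\overline{MSE}=\norm{\tfrac1nXX^*-\tilde X\tilde X^*}_F^2 .
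\]

\paragraph{Contributions.}
We find the limits of both quantities under the following assumptions.

\begin{assumption}\label{as:1}
$D\to\infty$, and $\gamma_n:=p\sqrt{D/(1+\sigma^2)}\to\gamma\in[0,\infty]$.
\end{assumption}

\begin{assumption}\label{as:2}
$\pi$ has no trivial component, that is, $\int\pi(g)\,dg=0$.
\end{assumption}

Our $\gamma$ agrees with that of \cite{RG}, which is the limit of $1/\beta_n$ for $\beta_n^2=(1-p+\sigma^2)/(p^2D)$. Indeed, $1-\gamma_n/\sqrt D\le\beta_n^2\gamma_n^2\le1$.

Throughout, $\Gr$ and $\pi$ are fixed, $\norm\cdot$ is the operator norm, and $\lambda_1\ge\lambda_2\ge\cdots$ are eigenvalues. ``W.h.p.'' means with probability tending to one. Random quantities converge in probability unless we say otherwise. Constants $c,C>0$ do not depend on $n$.

\subsection{The rounding step}\label{sub:round}

An eigenbasis is determined only up to a unitary factor on the right. As emphasized in \cite{RG}, this factor need not lie in $\pi(\Gr)$, so it has to be estimated before the blocks are rounded.

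Let $\Ac$ be the real linear span of $\pi(\Gr)$. It is an algebra closed under adjoints, with inner product $\Re\tr(M^*M')$. Let $U(\Ac)$ be its group of unitary elements. For the defining representations of $\mathbb Z_L$, $U(d)$, $O(d)$, and of $SO(d)$ and $SU(d)$ with $d\ge3$, we have $\Ac=\F^{d\times d}$ with the natural choice of $\F$. Put
\[
\phi(V)=\int\exp\big(-\norm{V-\pi(g)}_F^2\big)\,dg .
\]
We round as follows.
\begin{enumerate}
\item Choose the eigenbasis $\tilde X$ so that its $d\times d$ blocks $\tilde X_i$ lie in $\Ac$.
\item Find $\hat Q\in U(\Ac)$ that maximizes $\frac1n\sum_i\phi(\sqrt n\tilde X_iQ)$, up to an additive error $o(1)$.
\item Let $\pi(\hat g_i)$ be a point of $\pi(\Gr)$ nearest to $\sqrt n\tilde X_i\hat Q$ in Frobenius norm.
\end{enumerate}
Step 1 is automatic if $\Ac=\F^{d\times d}$. Otherwise take $Pv(v^*Pv)^{-1/2}$, where $P$ projects onto the leading eigenspace and $v\in\Ac^n$ is generic; Section~\ref{sub:proof3} shows that this works. In Step 2 a grid of mesh $1/\log n$ suffices, so it costs $n\,\mathrm{polylog}(n)$ evaluations of the fixed function $\phi$.

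\section{Main results}\label{sec:main}

The sparsity threshold depends on the share $\omega_n=\sigma^2/(1+\sigma^2)$ of additive noise. Given $\omega\in[0,1]$, put $d_0=\dim_\R\F^d$ and $t_c=d_0/(2\omega)\in(0,\infty]$, and define
\begin{equation}\label{eq:J}
\psi(t)=\Big(1-\frac t{t_c}\Big)^{-d_0/2}\exp\Big(\frac{(1-\omega)t}{1-t/t_c}\Big),\qquad
J(s)=\sup_{0\le t<t_c}\big\{t(1+s)-\psi(t)+1\big\}\quad(s\ge0).
\end{equation}
On $[0,t_c)$ the derivative $\psi'$ increases from $1$ to $\infty$. Hence $J'(s)$ is the solution $t$ of $\psi'(t)=1+s$, and $J$ is a convex increasing bijection of $[0,\infty)$.

\begin{theorem}[Phase diagram of the plain method]\label{thm:plain}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold and that $D/\log n\to b\in[0,\infty]$. If $b<\infty$, suppose also that $\omega_n\to\omega$. Let
\[
\gamma_*=\max\Big\{1,\sqrt{J^{-1}(1/b)}\Big\},
\]
with $\gamma_*=1$ for $b=\infty$ and $\gamma_*=\infty$ for $b=0$. Then the plain method satisfies
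\[
\overline{MSE}\to\begin{cases}2d/\gamma^2,&\text{if }\gamma>\gamma_*,\\ 2d,&\text{if }\gamma<\gamma_*\text{ or }\gamma\le1.\end{cases}
\]
If $b=\infty$, the convergence is almost sure.
\end{theorem}

Thus $\gamma_*=1$ if and only if $b\ge1/J(1)$. For smaller positive $b$, the error jumps from $2d$ to $2d/\gamma_*^2$ at the threshold. Trimming removes this loss.

\begin{theorem}[The trimmed method at every diverging degree]\label{thm:trim}
Under Assumptions \ref{as:1} and \ref{as:2}, the trimmed method satisfies
\[
\overline{MSE}\to2d\min(1,\gamma^{-2}).
\]
If $\gamma<\infty$, the statistic $2d(\tau+\sqrt{\tau^2-1})^{-2}$, with $\tau=\lambda_1(Y_{\hat T})/\lambda_{d+1}(Y_{\hat T})$, has the same limit.
\end{theorem}

Let $Z$ be the centered Gaussian element of $\Ac$ whose covariance $\Sigma$ is that of $\pi(g)$ for Haar distributed $g$. If $\Ac=\F^{d\times d}$, then $Z$ has the law of $\Ec_{12}$. Let $\round(M)$ be the point of $\pi(\Gr)$ nearest to $M$; it is unique for almost every $M\in\Ac$. These facts are proved in the Appendix.

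\begin{theorem}[Exact error after rounding]\label{thm:round}
Consider either the trimmed method of Theorem~\ref{thm:trim} with $1<\gamma<\infty$, or the plain method of Theorem~\ref{thm:plain} with $\gamma_*<\gamma<\infty$. Suppose that $\sigma=0$ or that $\Ac=\F^{d\times d}$. Then the estimates of Section~\ref{sub:round} satisfy
\[
MSE\to2d-2\norm{\E\round\big(\sqrt{\gamma^2-1}\,I+Z\big)}_F^2 .
\]
\end{theorem}

\begin{remark}
Without additive noise, $J(s)=(1+s)\log(1+s)-s$ for every group. Up to the boundary, the plain method then succeeds exactly when
\[
\gamma>1\qquad\text{and}\qquad b\big[(1+\gamma^2)\log(1+\gamma^2)-\gamma^2\big]>1 ,
\]
and $1/J(1)\approx2.59$. When additive noise dominates ($\omega=1$),
\[
J(s)=1+\tfrac{d_0}2(1+s)-\big(1+\tfrac{d_0}2\big)(1+s)^{d_0/(d_0+2)} .
\]
For $\mathbb Z_2$ this gives $1/J(1)\approx9.08$.
\end{remark}

\begin{remark}
The hypothesis of \cite[Theorem~1]{RG} forces $b=\infty$, so Theorem~\ref{thm:plain} contains that result. It also supplies a proof for $\gamma\le1$, where the argument of \cite{RG} is heuristic. The model of \cite{RG} allows real Gaussian noise with a non-real representation. Our proofs for $b=\infty$ and of Theorem~\ref{thm:trim} cover this variant unchanged, since they use only independence, the symmetry and Gaussian tails of the noise, and \eqref{eq:xi} below.
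\end{remark}

\begin{remark}
Rounding changes the error at leading order. For $\mathbb Z_2$, Theorem~\ref{thm:round} gives $2-2\,\mathrm{erf}\big(\sqrt{(\gamma^2-1)/2}\big)^2$. This exceeds the proxy $2/\gamma^2$ near $\gamma=1$, and is exponentially small for large $\gamma$. The latter explains why the proxy was found to be pessimistic at low noise in the experiments of \cite{RG}.
\end{remark}

\paragraph{Outline.}
Section~\ref{sec:known} compares these results with the literature. Section~\ref{sec:proof} derives them from a description of the signal directions and two theorems on extreme eigenvalues. The latter are proved in Section~\ref{sec:rmt}, and the remaining claims in Section~\ref{sec:add}.

\section{Known thresholds and error formulas}\label{sec:known}

\paragraph{Degrees above $\log n$.}
Dumitriu, Flynn and Wang \cite{DFW} prove the BBP transition for a spike added to scalar sub-Gaussian noise with $nq\gg\log n$, using a norm bound of Augeri and Basak \cite{AB}. They name the critical and subcritical regimes as directions for future work. The matrix concentration theory of \cite{BCSH} gives BBP transitions for very general ensembles, at the price of polylogarithmic factors.

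\paragraph{Logarithmic degree.}
For bounded scalar weights, Tikhomirov and Youssef \cite{TY} and Alt, Ducatez and Knowles \cite{ADK} showed that a row of normalized squared length $1+\theta^2>2$ creates an eigenvalue near $\theta+1/\theta$, and that the longest row determines the edge of the noise spectrum. The constant $2.59$ is theirs, and for $\mathbb Z_2$ with $\sigma=0$ their results locate the uninformative eigenvalues. With Gaussian noise, single entries of the normalized matrix are of order one. Clusters of large entries then compete with long rows, and Lemma~\ref{lem:cost} shows that they never win. A discontinuous transition caused by a structural outlier was derived by the replica method, in a different bounded-degree model, in \cite{ASV}.

\paragraph{Rounding.}
Chen and Kunisky \cite{CK} obtain exact errors of rounded spectral estimators at constant signal-to-noise ratio, for $\mathbb Z_L$ and $U(1)$ on the complete graph. Their Gaussian description of the eigenvector entries is the dense scalar counterpart of our Proposition~\ref{prop:gauss}. For phase and orthogonal synchronization at diverging signal-to-noise ratio, Zhang \cite{Zh} finds the exact leading constant of the rounded error. Theorem~\ref{thm:round} treats every compact group, at constant signal-to-noise ratio and on sparse graphs.

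\paragraph{Regimes not treated here.}
At bounded degree, non-backtracking methods are available for scalar weights \cite{SM}; we always assume $D\to\infty$. For the plain method we make no claim when $\gamma=\gamma_*>1$, which includes the case $b=0$, $\gamma=\infty$. We also make no claim about the rounded error below the threshold.

\section{Proof of the main results}\label{sec:proof}

Conjugating $Y$ by $\diag(\pi(g_i))$ preserves the noise model and the set $\hat T$, and is compatible with the rounding procedure. We therefore assume that every $g_i$ is the identity. Put $x=X/\sqrt n$ and $P=\tilde X\tilde X^*$, so that
\begin{equation}\label{eq:proxy}
\overline{MSE}=2d-2\tr(x^*Px).
\end{equation}
Let $H=Y/\sqrt{D(1+\sigma^2)}$. Its blocks are $H_{ij}=a_{ij}\xi_{ij}/\sqrt D$, where $\xi_{ji}=\xi_{ij}^*$ and
\begin{equation}\label{eq:xi}
\xi_{ij}=\sqrt{1-\omega_n}\,\pi(g_{ij})+\sqrt{\omega_n}\,\Ec_{ij},\qquad
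\E\xi_{ij}=\frac{\gamma_n}{\sqrt D}I,\qquad \E\xi_{ij}\xi_{ji}=\E\xi_{ji}\xi_{ij}=I .
\end{equation}
The norms $\norm{\xi_{ij}}$ are uniformly sub-Gaussian, and $\gamma_n\le\sqrt D$. Let $A$ have blocks $a_{ij}I$, and let $W=H-\gamma_nA/D$. For $i\ne j$ and $r\ge2$,
\begin{equation}\label{eq:mom}
\E[W_{ij}\mid\Lambda]=0,\qquad \E W_{ij}W_{ji}=\frac{1-\gamma_n^2/D}nI,\qquad \E\norm{W_{ij}}^r\le\frac{C_r}{nD^{r/2-1}} .
\end{equation}
For a walk $\alpha=(i_0,\ldots,i_k)$ in the complete graph, write $W_\alpha=W_{i_0i_1}\cdots W_{i_{k-1}i_k}$.

Let $S_i=\sum_jH_{ij}H_{ji}$. For $0<\eta\le1$, define the set of \emph{$\eta$-regular} vertices
\[
T_\eta=\Big\{i:\ \deg_i\le(1+\eta)D,\ \ \norm{S_i}\le1+\eta,\ \ \max_j\norm{H_{ij}}\le\eta\Big\}.
\]
Bernstein's inequality for $\deg_i$ and for the entries of $S_i$, and a union bound over $j$, give
\begin{equation}\label{eq:tail}
\Pr(i\notin T_\eta)\le CDe^{-c\eta^2D}.
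\end{equation}
By Chebyshev's inequality, $\hat D/D$ and $\hat s/(D(1+\sigma^2))$ are $1+O_P((nD)^{-1/2})$. So, with $\eta_n=D^{-1/4}$,
\begin{equation}\label{eq:sandwich}
T_{\eta_n/2}\subset\hat T\subset T_{2\eta_n}\quad\text{w.h.p.},\qquad\text{and hence}\qquad|\hat T|/n\to1 .
\end{equation}
Below, $\tilde H$ stands for $H$ or $H_{\hat T}$, according to the method.

\subsection{The signal directions}

Let $U_i^k=\sum_\alpha W_\alpha$, summed over the self-avoiding walks of $k$ steps that start at $i$. Let $u^k$ be the block column $(U_i^k/\sqrt n)_{i}$, so that $u^0=x$, and put $u^{-1}=0$. Such sums are familiar from community detection \cite{Mas}. The next lemma is a version of the relation between non-backtracking walks and Chebyshev polynomials \cite{Sod}. It is proved in Section~\ref{sub:paths}.

\begin{lemma}\label{lem:paths}
Let $\gamma<\infty$. For fixed $k,l\ge0$ and $r\ge2$, we have $\E\|U_i^k\|^r\le C_{k,r}$, and
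\[
(u^k)^*u^l\to\delta_{kl}I,\qquad \big\|\tilde Hu^k-u^{k+1}-u^{k-1}-\gamma\delta_{k0}x\big\|\to0 .
\]
\end{lemma}

For complex $m$ with $0<|m|<1$ and fixed $K\ge1$, summing these relations gives
\begin{equation}\label{eq:sum}
\big(m+m^{-1}-\tilde H\big)\sum_{k=0}^Km^ku^k=(m^{-1}-\gamma)x+m^{K+1}u^K-m^Ku^{K+1}+o_P(1).
\end{equation}
We read eigenvector overlaps from the spectral measure of the signal, as in \cite{Noi}. Define
\[
\nu_\gamma(d\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi(1+\gamma^2-\gamma\lambda)}\one_{|\lambda|<2}\,d\lambda+\one_{\gamma>1}\,(1-\gamma^{-2})\,\delta_{\gamma+1/\gamma}.
\]

\begin{proposition}\label{prop:measure}
Let $\gamma<\infty$. If the endpoints of an interval $\Ic$ are not atoms of $\nu_\gamma$, then $x^*\one_\Ic(\tilde H)x\to\nu_\gamma(\Ic)I$.
\end{proposition}

\begin{proof}
Write a non-real $z$ as $m+m^{-1}$ with $|m|<1$. Multiply \eqref{eq:sum} on the left by $x^*(z-\tilde H)^{-1}$, whose norm is at most $1/|\Im z|$. Letting $n\to\infty$ and then $K\to\infty$ gives $x^*(z-\tilde H)^{-1}x\to(m^{-1}-\gamma)^{-1}I$. By Stieltjes inversion, $(m^{-1}-\gamma)^{-1}=\int(z-\lambda)^{-1}\nu_\gamma(d\lambda)$. So for each unit vector $v$ the spectral measure of $xv$ converges weakly to $\nu_\gamma$, and the claim follows by polarization.
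\end{proof}

\subsection{The uninformative eigenvalues}

Proposition~\ref{prop:measure} holds at every diverging degree, but it does not say whether $\gamma+1/\gamma$ is at the top of the spectrum. The next two theorems decide this.

\begin{theorem}[No outliers on the regular vertices]\label{thm:edge}
For every $\eps\in(0,1)$ there is $\eta\in(0,\eps]$ such that, with probability $1-O(n^{-2})$,
\[
\norm{(H-\gamma_nxx^*)_{T_\eta}}\le2+\eps+C\gamma_n/\sqrt D .
\]
\end{theorem}

By \eqref{eq:sandwich}, the same bound holds w.h.p.\ with $\hat T$ in place of $T_\eta$. If $b=\infty$, then $T_\eta=[n]$ with probability $1-O(n^{-2})$, by \eqref{eq:tail}.

\begin{theorem}[Outliers at logarithmic degree]\label{thm:out}
In the setting of Theorem~\ref{thm:plain}, let $b<\infty$, $\theta>1$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] If $bJ(\theta^2)<1$, then $\lambda_d(H)\ge\theta+1/\theta-\eps$ w.h.p.
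\item[(b)] If $bJ(\theta^2)>1$, there is a random $nd\times d$ matrix $x'$ with $\norm{x'-x}\to0$ such that w.h.p.
\[
H\preceq\gamma_nx'x'^*+\big(\theta+1/\theta+2\eps+C\gamma_n/\sqrt D\big)I .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorems \ref{thm:plain} and \ref{thm:trim}}

\paragraph{Weak signal.}
Let $\gamma\le1$. Then $\nu_\gamma$ has no atoms, so $\R$ is a finite union of intervals of mass less than $\eps$. By Proposition~\ref{prop:measure}, w.h.p.\ every unit eigenvector $f$ of $\tilde H$ has $\norm{x^*f}^2\le2\eps$. Thus $\overline{MSE}\to2d$ for both methods.

\paragraph{Hidden signal.}
Consider the plain method with $1<\gamma<\gamma_*$, and pick $\theta\in(\gamma,\gamma_*)$. By Theorem~\ref{thm:out}(a), w.h.p.\ the top $d$ eigenvalues lie in a fixed closed half-line to the right of $\gamma+1/\gamma$. That half-line has $\nu_\gamma$-mass zero, so $x^*Px\to0$.

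\paragraph{Visible signal.}
Let $\gamma<\infty$, with $\gamma>\gamma_*$ for the plain method and $\gamma>1$ for the trimmed one. There is a constant $\lambda_0<\gamma+1/\gamma$ such that $\lambda_{d+1}(\tilde H)\le\lambda_0$ w.h.p. For the trimmed method and for $b=\infty$, this follows from Theorem~\ref{thm:edge} and Weyl's inequality. Otherwise use Theorem~\ref{thm:out}(b) with $\theta\in(\gamma_*,\gamma)$.

For a small interval $\Ic$ around $\gamma+1/\gamma$, Proposition~\ref{prop:measure} shows that $\one_\Ic(\tilde H)$ has rank at least $d$ w.h.p. It therefore equals $P$, and
\begin{equation}\label{eq:visible}
\lambda_1(\tilde H),\lambda_d(\tilde H)\to\gamma+1/\gamma,\qquad x^*Px\to(1-\gamma^{-2})I .
\end{equation}
By \eqref{eq:proxy}, $\overline{MSE}\to2d/\gamma^2$.

\paragraph{Very low noise.}
Let $\gamma=\infty$. For the trimmed method, Theorem~\ref{thm:edge} and \eqref{eq:sandwich} give $\|\tilde H/\gamma_n-xx^*\|\to0$, and hence $x^*Px\to I$. For the plain method with $b=\infty$ the same holds almost surely. For $0<b<\infty$, interlacing gives $\lambda_d(H)\ge\lambda_d(H_{\hat T})=(1-o_P(1))\gamma_n$ w.h.p. Theorem~\ref{thm:out}(b), with a large fixed $\theta$, then forces $\norm{x^*f}\to1$ for each of the top $d$ eigenvectors $f$.

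\paragraph{The risk estimate.}
Let $\gamma<\infty$. The measure $\nu_\gamma$ charges every subinterval of $(2-\eps,2)$. With Proposition~\ref{prop:measure} and Theorem~\ref{thm:edge}, this gives $\lambda_{d+1}(H_{\hat T})\to2$. If $\gamma>1$, then $\tau\to(\gamma+1/\gamma)/2$ by \eqref{eq:visible}. If $\gamma\le1$, the top eigenvector $f$ satisfies $\lambda_1(H_{\hat T})\le2+\gamma_n\norm{x^*f}^2+o_P(1)\to2$, so $\tau\to1$. In both cases the statistic has the stated limit.

\paragraph{Almost sure convergence.}
Let $b=\infty$ and $\gamma<\infty$, and put $H_0=H-\E H$. An entry of $x^*H_0^jx$ is $n^{-1}$ times a sum over walks of $j$ steps. In its fourth central moment, a quadruple of walks contributes only if each walk shares an edge with another and every edge is used at least twice. If the union has $e$ edges, the contribution is $O(n^{-4-e})$, because $\E\norm{(H_0)_{il}}^r\le C_r/n$ for $r\ge2$. The union has at most two components, hence at most $e+2$ vertices. So the fourth central moment is $O(n^{-2})$, and $x^*H_0^jx-\E x^*H_0^jx\to0$ almost surely.

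By Theorem~\ref{thm:edge}, $\norm H$ and $\norm{H_0}$ are almost surely eventually bounded by a constant. Since $H=H_0+\gamma_nxx^*-(\gamma_n/n)I$, each $x^*H^kx$ is a polynomial with bounded coefficients in the matrices $x^*H_0^jx$. It therefore differs from a deterministic sequence by $o(1)$ almost surely. By Proposition~\ref{prop:measure}, that sequence tends to $\int\lambda^kd\nu_\gamma\cdot I$. So Proposition~\ref{prop:measure} holds almost surely, and the arguments above do too. \qed

\subsection{Proof of Theorem \ref{thm:round}}\label{sub:proof3}

All blocks of $\tilde H$ lie in $\Ac$. W.h.p.\ $P$ is a real polynomial in $\tilde H$, so its blocks also lie in $\Ac$. By \eqref{eq:visible}, w.h.p.\ $v^*Pv$ is invertible for $v=x$, and hence for almost every $v\in\Ac^n$. This justifies Step 1. Any outcome of that step has the form
\[
\tilde X=\tilde X^0Q_n,\qquad \tilde X^0=Px(x^*Px)^{-1/2},\qquad Q_n=(\tilde X^0)^*\tilde X\in U(\Ac).
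\]
Put $V_i=\sqrt n\tilde X_i^0$ and $\rho=\sqrt{1-\gamma^{-2}}$. The following is proved in Section~\ref{sub:gauss}.

\begin{proposition}\label{prop:gauss}
The empirical law of $V_1,\ldots,V_n$ converges weakly, in probability, to the law of $\rho I+Z/\gamma$.
\end{proposition}

The functions $V\mapsto\phi(VQ)$, $Q\in U(\Ac)$, are uniformly bounded and uniformly Lipschitz. Also $ZQ$ has the law of $Z$, by Lemma~\ref{lem:alg}. Therefore, uniformly in $Q$,
\[
\frac1n\sum_i\phi(V_iQ)\to\Phi(Q):=\E\phi(\rho Q+Z/\gamma).
\]
We claim that the set of maximizers of $\Phi$ is exactly $\pi(\Gr)$.

Let $|M|^2=\ip M{(1+2\gamma^{-2}\Sigma)^{-1}M}$ on $\Ac$. By Lemma~\ref{lem:alg}, this norm is invariant under left and right multiplication by $U(\Ac)$. A Gaussian integral gives $\Phi(Q)=c\int\exp(-|\rho Q-\pi(g)|^2)\,dg$. Since $|\rho Q-\pi(g)|^2=\rho|Q-\pi(g)|^2+(1-\rho)^2|I|^2$, we get
\[
\Phi(Q)=c'\int e^{-\rho|Q-\pi(g)|^2}\,dg,\qquad c'>0 .
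\]
Let $\mu_Q$ be the law of $\pi(g)Q$ for Haar distributed $g$. By invariance,
\[
2\big(\Phi(I)-\Phi(Q)\big)=c'\iint e^{-\rho|M-M'|^2}\,d(\mu_I-\mu_Q)(M)\,d(\mu_I-\mu_Q)(M').
\]
The right side is a squared kernel discrepancy, as in \cite{Gre}. The Gaussian kernel has a strictly positive Fourier transform, so the right side is nonnegative and vanishes only if $\mu_Q=\mu_I$. That happens exactly when $Q\in\pi(\Gr)$, which proves the claim.

By compactness and continuity, $Q_n\hat Q=Q_n'\pi(h_n)$ with $h_n\in\Gr$ and $Q_n'\to I$. Then $R_i=\pi(\hat g_i)\pi(h_n)^*$ is a point of $\pi(\Gr)$ nearest to $V_iQ_n'$. The empirical law of the pairs $(V_iQ_n',R_i)$ is carried by the graph of the nearest-point relation, which is closed. Its first marginal tends to the law of $M=\rho I+Z/\gamma$, which has a density on $\Ac$. Nearest points are almost everywhere unique, so the only possible limit of the joint law is the law of $(M,\round(M))$. Hence
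\[
MSE=2d-2\Big\|\frac1n\sum_iR_i\Big\|_F^2\to2d-2\norm{\E\round(M)}_F^2 .
\]
Finally, $\round(M)=\round(\gamma M)$, because all points of $\pi(\Gr)$ have the same norm. \qed

\section{The extreme eigenvalues: proof of Theorems \ref{thm:edge} and \ref{thm:out}}\label{sec:rmt}

\subsection{Proof of Theorem \ref{thm:edge}}

We adapt the non-backtracking method of Benaych-Georges, Bordenave and Knowles \cite{BBK} to blocks. A scalar inequality of the following vertex-by-vertex form appears in \cite{ADK}, and Ihara--Bass formulas with matrix weights appear in \cite{BC}.

\begin{lemma}\label{lem:nb}
For every $\delta\in(0,1)$ there is $\eta_0>0$ such that the following holds for all large $n$. Let $W$ be any Hermitian $n\times n$ block matrix with zero diagonal blocks and independent centered $d\times d$ blocks above the diagonal. Suppose that $\norm{W_{ij}}\le\eta_0$ and $\E W_{ij}W_{ji}\preceq I/n$ for all $i\neq j$. Then with probability at least $1-n^{-2}$, for all $f\in\C^{nd}$,
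\[
|\ip f{Wf}|\le(1+\delta)^2\sum_i\Big(1+\Big\|\sum_jW_{ij}W_{ji}\Big\|\Big)\norm{f_i}^2 .
\]
\end{lemma}

\begin{proof}
Let $L=3/\log(1+\delta)$, $\ell=\lceil L\log n\rceil$ and $\eta_0=\min\{1/(16L),\delta/(4d)\}$. Let $B$ act on families $(v_{ij})_{i\ne j}$ of vectors in $\C^d$ by $(Bv)_{ij}=\sum_{l\ne i,j}W_{jl}v_{jl}$.

\emph{Step 1: the spectral radius of $B$.} Expanding the Frobenius norm,
\[
\E\|B^\ell\|_F^2\le nd\sum_{(\alpha,\beta)}\E\norm{W_\alpha}\norm{W_\beta}.
\]
Here $\alpha,\beta$ are non-backtracking walks of $\ell$ steps with a common start and a common end, which together use each of their edges at least twice. The other pairs have zero expectation.

Let the union of $\alpha$ and $\beta$ have $e$ edges and $e+1-g$ vertices, where $g\ge0$. Mark the start, the end, and all vertices of degree at least three. Every other vertex has degree two. So the marked vertices cut the graph into $s\le\ell$ segments, and each walk is a sequence of complete traversals of segments. There are $s+1-g$ marked vertices. Summing their degrees gives $2s\ge3(s+1-g)-4$, that is, $g\ge(s-1)/3$.

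Suppose that a segment $\zeta$ has $k$ edges and is traversed $m\ge2$ times. By independence, $\E W_\zeta W_\zeta^*\preceq n^{-k}I$, so $\E\norm{W_\zeta}^m\le dn^{-k}\eta_0^{m-2}$. If $N\le2\ell$ is the total number of traversals, it follows that
\[
\E\norm{W_\alpha}\norm{W_\beta}\le d^sn^{-e}\eta_0^{N-2s}.
\]
Given $s$ and $N$, the pair $(\alpha,\beta)$ is determined by four choices:
\begin{itemize}
\item the incidences between segments and marked vertices, in at most $(2s)^{2s}$ ways;
\item the lengths of the segments, in at most $\ell^s$ ways;
\item the sequence of oriented traversals, in at most $(2s)^N$ ways;
\item the vertex labels, in at most $n^{e+1-g}\le n^{e+4/3-s/3}$ ways.
\end{itemize}
Since $(2s\eta_0)^{N-2s}\le\exp(4s\eta_0\ell)\le(3n^{1/4})^s$, we obtain for large $n$
\[
\E\|B^\ell\|_F^2\le2\ell d\,n^{7/3}\sum_{s\ge1}\big(48d\ell^5n^{-1/12}\big)^s\le n^3 .
\]
By Markov's inequality, the spectral radius of $B$ is less than $1+\delta$, except with probability at most $n^3(1+\delta)^{-2\ell}\le n^{-3}$.

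\emph{Step 2: from $B$ to $W$.} Work on this event, and let $t$ be real with $|t|\le1/(1+\delta)$. Given $f$, the equations $v_{ij}=f_j-tW_{ji}v_{ji}$ have the unique solution
\[
v_{ij}=(I-t^2W_{ji}W_{ij})^{-1}(f_j-tW_{ji}f_i).
\]
Define $(M_tf)_i=f_i-t\sum_jW_{ij}v_{ij}$. Thus $M_t$ is the Hermitian matrix with blocks
\[
(M_t)_{ij}=-tW_{ij}(I-t^2W_{ji}W_{ij})^{-1},\qquad
(M_t)_{ii}=I+t^2\sum_jW_{ij}(I-t^2W_{ji}W_{ij})^{-1}W_{ji}.
\]
If $M_tf=0$, then $v=tBv$, so $v=0$ and $f=0$. Since $M_0=I$, continuity shows that $M_t$ is positive definite throughout the interval.

Put $S_i'=\sum_jW_{ij}W_{ji}$, and write $M_t=I-tW+t^2\diag(S_i')+E$. The Hermitian remainder $E$ satisfies
\[
\sum_j\norm{E_{ij}}\le4\eta_0\sum_j\norm{W_{ij}}^2\le4\eta_0d\norm{S_i'}\le\delta\norm{S_i'} .
\]
Hence $t\ip f{Wf}\le\sum_i(1+(1+\delta)\norm{S_i'})\norm{f_i}^2$. Take $t=\pm1/(1+\delta)$.
\end{proof}

We return to our matrix $W$. Let $\delta$ be a small multiple of $\eps$, and let $\eta=\eta_0/3$. Let $\bar W_{ij}$ be $W_{ij}$ times the indicator of $\sqrt{\omega_n}\norm{\Ec_{ij}}\le2\eta\sqrt D$. This block is centered, because $\Ec_{ij}$ has a symmetric law and is independent of $g_{ij}$. Its norm is at most $3\eta$ for large $n$. So Lemma~\ref{lem:nb} applies to $\bar W$.

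For $i\in T_\eta$ and large $n$, the $i$-th block rows of $\bar W$ and $W$ agree. By the triangle inequality for block rows,
\[
\Big\|\sum_jW_{ij}W_{ji}\Big\|^{1/2}\le\norm{S_i}^{1/2}+\frac{\gamma_n}D\sqrt{\deg_i}\le\sqrt{1+\eta}\,\Big(1+\frac{\gamma_n}{\sqrt D}\Big).
\]
Taking $f$ supported on $T_\eta$ gives $\|W_{T_\eta}\|\le2+\eps+C\gamma_n/\sqrt D$.

Lemma~\ref{lem:nb} also applies to $(A-\E A)/\sqrt D$. For $i\in T_\eta$ we have $\sum_j(a_{ij}-q)^2/D\le3$, so $\|(A-\E A)_{T_\eta}\|\le C\sqrt D$. The theorem follows from the identity
\[
H-\gamma_nxx^*=W+\frac{\gamma_n}D(A-\E A)-\frac{\gamma_n}nI .\tag*{\qedsymbol}
\]

\subsection{Proof of Theorem \ref{thm:out}(a)}

For the rest of this section $b<\infty$. In particular, all degrees are at most $\log^2n$ w.h.p. For a unit vector $v\in\F^d$, the variable $\norm{\xi_{ij}v}^2$ has the law of $\|\sqrt{1-\omega_n}\,e_1+\sqrt{\omega_n}\,z\|^2$, where $z\sim N(0,I/d_0)$ in $\R^{d_0}$. Its moment generating function is \eqref{eq:J} with $\omega_n$ in place of $\omega$, so
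\begin{equation}\label{eq:mgf}
\E\exp\big(t\norm{\xi_{ij}v}^2\big)\to\psi(t)\qquad(0\le t<t_c).
\end{equation}

\paragraph{Finding long rows.}
Let $\mathcal V_0$ be the first $\lfloor n/\log n\rfloor$ vertices and $\mathcal V_1$ the others. Fix a unit vector $v$. The variables $\ell_o=\sum_{j\in\mathcal V_1}\norm{H_{jo}v}^2$, $o\in\mathcal V_0$, are independent. By \eqref{eq:mgf} and $q\to0$,
\[
D^{-1}\log\E e^{tD\ell_o}\to\psi(t)-1 .
\]
Choose $s>\theta^2$ with $bJ(s)<1$, and let $t=J'(s)$. The limit above has derivative $1+s$ at $t$. So $\ell_o\to1+s$ under the law tilted by $e^{tD\ell_o}$. Undoing the tilt,
\[
\Pr(\ell_o>1+\theta^2)\ge e^{-D(J(s)+o(1))}=n^{-bJ(s)-o(1)} .
\]
Hence w.h.p.\ at least $d$ vertices of $\mathcal V_0$ have $\ell_o>1+\theta^2$. Let $L_0$ be the first $d$ of them.

\paragraph{Exploring their neighborhoods.}
Fix $R$. For $k<R$, let $L_{k+1}$ be the set of neighbors of $L_k$ in $\mathcal V_1\setminus(L_1\cup\cdots\cup L_k)$. All these sets have polylogarithmic size w.h.p.

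Given their sizes and the values $\ell_o$, the neighborhoods of the roots in $\mathcal V_1$ are independent uniform subsets. They are therefore disjoint w.h.p., and w.h.p.\ no two roots are adjacent. When $L_k$ is reached, $k\geq1$, the pairs inside $L_k$ and from $L_k$ to the unexplored part of $\mathcal V_1$ have not been examined. The conditional probability of an edge inside $L_k$, or of an unexplored vertex with two neighbors in $L_k$, is at most $|L_k|^2(q+nq^2)$. So w.h.p.\ $L_0\cup\cdots\cup L_R$ induces $d$ disjoint trees, one for each root.

\paragraph{Test vectors.}
We use a matrix version of the radial vectors of \cite{ADK}. For a root $o$, let $f^0$ equal $v$ at $o$ and zero elsewhere, and let $f^{k+1}$ be the restriction of $Hf^k$ to $L_{k+1}$. Then $\|f^1\|^2=\ell_o>1+\theta^2$. For $k\ge1$, on the forest event,
\[
\|f^{k+1}\|^2=\sum_{i\in L_k}\ \sum_{j\in\mathcal V_1\text{ unexplored}}\|H_{ji}f_i^k\|^2 .
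\]
Given the past, the right side has mean $(1-o(1))\|f^k\|^2$ and variance at most $C\|f^k\|^4/D$. So $\|f^{k+1}\|/\|f^k\|\to1$.

In the orthonormal system $f^k/\|f^k\|$, $0\le k\le R$, the compression of $H$ is tridiagonal. Its diagonal is zero, and its off-diagonal entries are $\|f^{k+1}\|/\|f^k\|$. The infinite matrix with off-diagonal entries $\sqrt{1+\theta^2},1,1,\ldots$ has the positive eigenvector $((1+\theta^2)^{-1/2},\theta^{-1},\theta^{-2},\ldots)$, with eigenvalue $\theta+1/\theta$. Truncating this eigenvector at a large $R$ gives, w.h.p., a Rayleigh quotient of $H$ of at least $\theta+1/\theta-\eps$. The $d$ vectors obtained in this way have disjoint, non-adjacent supports. The min-max principle completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:out}(b)}

Now $0<b<\infty$. Take $\eta$ from Theorem~\ref{thm:edge}, and call the vertices of $\Bc=[n]\setminus T_\eta$ \emph{irregular}. We show that they form small tree-like clusters, and that no such cluster creates an eigenvalue much above $\theta+1/\theta$.

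\begin{lemma}\label{lem:sparse}
There is a constant $K$ such that, for every fixed $N$, the following holds w.h.p. Every connected subgraph of $\Lambda$ with at most $N$ vertices contains fewer than $K$ irregular vertices, and is acyclic if it contains any.
\end{lemma}

\begin{proof}
Fix a set $\Uc$ of $r\le N$ vertices, and condition on the $a_{ij}$ inside it. For large $n$, an irregular vertex $i\in\Uc$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\sum_{j\in\Uc}\norm{H_{ij}}^2>\eta^2/2$;
\item[(ii)] $i$ fails to be $\eta/2$-regular when only its edges leaving $\Uc$ are counted.
\end{enumerate}
The events (ii) are independent and obey \eqref{eq:tail}. If (i) holds at $m/2$ or more vertices, then $\sum_{\{i,j\}\subset\Uc}\norm{\xi_{ij}}^2\ge m\eta^2D/8$. This has probability at most $C_Ne^{-cm\eta^2D}$. So $\Uc$ contains $m$ or more irregular vertices with probability at most $C_Nn^{-am}$, where $a>0$ does not depend on $N$.

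The expected number of subtrees of $\Lambda$ on $r$ vertices is $O(nD^{r-1})$, and that of connected unicyclic subgraphs is $O(D^r)$. Take $K>1/a$, and use a union bound with $m=K$ and $m=1$ respectively.
\end{proof}

On the exponential scale $D$, a row with excess squared length $s$ has probability cost $J(s)$, and an entry of size $w$ has cost $t_cw^2$. The next lemma says that a single long row is the cheapest way to create an outlier. We use the convention $\infty\cdot0=0$.

\begin{lemma}\label{lem:cost}
Let $s_i\ge0$ and $w_{ij}\ge0$ be given on the vertices and edges of a finite tree. Suppose that, for some real vector $r\ne0$,
\begin{equation}\label{eq:form}
\sum_is_ir_i^2+2\theta\sum_{\{i,j\}}w_{ij}r_ir_j\ge\theta^2\sum_ir_i^2 .
\end{equation}
Then $\sum_iJ(s_i)+t_c\sum_{\{i,j\}}w_{ij}^2\ge J(\theta^2)$.
\end{lemma}

\begin{proof}
Put $y=\theta^2$. The claim is clear if some $s_i\ge y$, and this must happen if all $w_{ij}$ vanish. So assume that $t_c<\infty$, that the tree has an edge, and that all $s_i<y$.

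We first show that for $a,a'\in[0,1]$,
\begin{equation}\label{eq:key}
J(y)-J(ay)\le J(a'y)+t_cy(1-a)(1-a').
\end{equation}
Let $h(s)=t_cs-J(s)$. With $t=J'(s)$, so that $s=\psi'(t)-1$, we have
\[
sh'(s)=(\psi'(t)-1)(t_c-t)=\psi(t)\Big[\frac{d_0}2+\frac{(1-\omega)t_c}{1-t/t_c}\Big]-(t_c-t).
\]
This increases with $t$, and hence with $s$. Thus $yh'(uy)\ge a'yh'(ua'y)$ for $u>0$. Integrating over $u\in[a,1]$ gives $h(y)-h(ay)\ge h(a'y)-h(aa'y)$. Since $J(aa'y)\ge0$, this implies \eqref{eq:key}.

Now induct on the number of vertices. Let $j$ be a leaf with neighbor $i$, and put $a'=s_j/y$. For all $r_j$,
\[
(s_j-y)r_j^2+2\theta w_{ij}r_ir_j\le\frac{w_{ij}^2}{1-a'}\,r_i^2 .
\]
Delete $j$, and increase $s_i$ by $\Delta=\min\{w_{ij}^2/(1-a'),\,y-s_i\}$. The smaller tree still satisfies \eqref{eq:form}. Indeed, if $\Delta=y-s_i$, use a vector supported at $i$. Otherwise use the restriction of $r$, which is nonzero because $s_j<y$. By convexity, and by \eqref{eq:key} with $a=1-\Delta/y$,
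\[
J(s_i+\Delta)-J(s_i)\le J(y)-J(y-\Delta)\le J(s_j)+t_c\Delta(1-a')\le J(s_j)+t_cw_{ij}^2 .
\]
So the total cost has not increased, and the induction hypothesis applies.
\end{proof}

For $i\in\Uc\subset[n]$, put $S_i^\Uc=\sum_{j\notin\Uc}H_{ij}H_{ji}$.

\begin{lemma}\label{lem:trees}
For every fixed $N$, w.h.p.\ every induced subtree $\Uc$ of $\Lambda$ with at most $N$ vertices satisfies
\[
H_\Uc+\theta^{-1}\diag(S_i^\Uc)_{i\in\Uc}\preceq(\theta+1/\theta+\eps)I .
\]
\end{lemma}

\begin{proof}
Fix a labeled tree $\Uc$, and condition on its being an induced subgraph of $\Lambda$. The expected number of such trees is $n^{1+o(1)}$, and $bJ(\theta^2)>1$. So it suffices to bound the conditional probability of failure by $e^{-D(J(\theta^2)-o(1))}$.

For fixed unit vectors $v_i\in\F^d$, the variables $s_i=\ip{v_i}{S_i^\Uc v_i}-1$ and $w_{ij}=\Re\ip{v_i}{H_{ij}v_j}$, indexed by the vertices and edges of $\Uc$, are independent. For fixed $s,w>0$,
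\begin{equation}\label{eq:ld}
\Pr(s_i\ge s)\le e^{-D(J(s)-o(1))},\qquad \Pr(w_{ij}\ge w)\le e^{-D(t_cw^2-o(1))}.
\end{equation}
The first is Chernoff's bound with \eqref{eq:mgf}. The second holds because $\sqrt Dw_{ij}$ is at most $1$ plus a $N(0,\omega_n/d_0)$ variable. For $t_c=\infty$ it means decay faster than any exponential in $D$.

By exponential moment bounds, there is a constant $C_0$ such that all $\|S_i^\Uc\|$ and $\norm{H_{ij}}$, $i,j\in\Uc$, are at most $C_0$, except with probability $e^{-DJ(\theta^2)}$. Suppose that these bounds hold and the inequality of the lemma fails. Write a violating unit vector as $(r_iv_i)_i$ with $r_i\ge0$, and move each $v_i$ to a nearby point of a fixed, sufficiently fine net of the unit sphere. Then
\[
\sum_is_ir_i^2+2\theta\sum_{\{i,j\}}w_{ij}r_ir_j\ge\theta^2+\eps/2 .
\]
Round the positive parts of the $s_i$ and $w_{ij}$ down to a fixed, sufficiently fine grid in $[0,C_0]$. The rounded values satisfy \eqref{eq:form}, so their cost is at least $J(\theta^2)$ by Lemma~\ref{lem:cost}. By independence and \eqref{eq:ld}, each such choice of net points and grid values occurs with probability at most $e^{-D(J(\theta^2)-o(1))}$. There are boundedly many choices.
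\end{proof}

\paragraph{The neighborhood of the irregular vertices.}
Fix an integer $R$ with $2R^{-2}(2+\theta^2+\theta)\le\eps$. Work on the events of Theorem~\ref{thm:edge} and of Lemmas~\ref{lem:sparse} and~\ref{lem:trees}, with $N=(K+1)(2R+1)$. Let $F$ be the subgraph of $\Lambda$ induced by the vertices within distance $R$ of $\Bc$.

In a component of $F$, the irregular vertices can be joined one at a time by paths of length at most $2R+1$. By Lemma~\ref{lem:sparse} there are fewer than $K$ of them. They therefore lie in a connected subset $\Uc$ of the component with at most $K(2R+1)$ vertices. Extend a spanning tree of $\Uc$ to the component by breadth-first search. Any further edge, with $\Uc$ and the tree paths from its endpoints to $\Uc$, would form a connected subgraph on at most $N$ vertices that contains a cycle and an irregular vertex. So the component is a tree.

For a vertex $j\notin\Uc$ of this tree, let $j'$ be its neighbor in the direction of $\Uc$. Then
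\begin{equation}\label{eq:amgm}
2|\ip{f_j}{H_{jj'}f_{j'}}|\le\theta\norm{f_j}^2+\theta^{-1}\norm{H_{jj'}f_{j'}}^2 .
\end{equation}
Summing, for $f$ supported on the component,
\[
\ip f{Hf}\le\big\langle f_\Uc,\big(H_\Uc+\theta^{-1}\diag(S_i^\Uc)\big)f_\Uc\big\rangle+\sum_{j\notin\Uc}\big(\theta+\theta^{-1}\norm{S_j}\big)\norm{f_j}^2 .
\]
The vertices $j\notin\Uc$ are regular, so $\norm{S_j}\le1+\eps$. With Lemma~\ref{lem:trees}, this gives
\begin{equation}\label{eq:F}
H_F\preceq(\theta+1/\theta+\eps)I .
\end{equation}

\paragraph{Gluing the two bounds.}
We use the IMS localization formula from the theory of Schr\"odinger operators \cite{CFKS}. Let $\vartheta_i=\frac\pi2\min\{\mathrm{dist}(i,\Bc)/R,1\}$, $\chi_0=\diag(\sin\vartheta_i\cdot I)$ and $\chi_1=\diag(\cos\vartheta_i\cdot I)$. Then $\chi_0$ is supported on $T_\eta$, $\chi_1$ is supported on $F$, and
\[
H=\chi_0H\chi_0+\chi_1H\chi_1+E,\qquad E_{ij}=\big(1-\cos(\vartheta_i-\vartheta_j)\big)H_{ij}.
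\]
The factor in $E_{ij}$ is at most $2R^{-2}$ on the edges of $F$, and vanishes on all other edges of $\Lambda$. Root each tree of $F$ and use \eqref{eq:amgm} with $1$ in place of $\theta$. This gives $\norm E\le2R^{-2}(1+\max_i\norm{S_i})$. Lemma~\ref{lem:trees} for single vertices gives $\norm{S_i}\le1+\theta^2+\theta$, so $\norm E\le\eps$.

Put $x'=\chi_0x$. Theorem~\ref{thm:edge}, \eqref{eq:F} and $\chi_0^2+\chi_1^2=I$ now yield the claimed inequality. Finally, w.h.p.\ $\norm{x'-x}^2\le|F|/n\le|\Bc|(1+\log^2n)^R/n$, which tends to zero by \eqref{eq:tail}. \qed

\section{Additional proofs}\label{sec:add}

\subsection{Proof of Lemma \ref{lem:paths}}\label{sub:paths}

Constants here may depend on $k$. Consider products that contain one centered factor for each edge of some set, the factors of different edges being independent. Products with different edge sets are orthogonal in $L^2$. So if each edge set occurs boundedly often in a sum of such products, the second moment of the sum is at most $C$ times the sum of the second moments. We call this \emph{orthogonality}. Write $U_i^{k,j}$ for the part of $U_i^k$ coming from walks that avoid $j$.

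\paragraph{Moments.}
We have $U_i^k=\sum_jW_{ij}U_j^{k-1,i}$. Given the edges not incident to $i$, the summands are independent and centered. Rosenthal's inequality and \eqref{eq:mom} give $\E\|U_i^k\|^r\le C_r\max_j\E\|U_j^{k-1,i}\|^r$. The same holds for walks confined to any set of vertices, so the moment bound follows by induction.

\paragraph{The recurrence for $W$.}
Clearly $Wu^0=u^1$. For $k\ge1$, sort the walks in $\sum_jW_{ij}U_j^k$ by whether and when they visit $i$.
\begin{itemize}
\item The walks from $j$ that avoid $i$ give $U_i^{k+1}$.
\item Those that reach $i$ at the second step or later give $O(n^k)$ products over $k+1$ distinct edges. By orthogonality, their sum has second moment $O(1/n)$.
\item Those that go to $i$ at once give $\sum_jW_{ij}W_{ji}U_i^{k-1,j}$. Replacing $W_{ij}W_{ji}$ by its mean causes an error of second moment $O(n^k\cdot(nD)^{-1}\cdot n^{-(k-1)})=O(1/D)$. What remains is $(1-\gamma_n^2/D)\frac{n-k}nU_i^{k-1}$.
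\end{itemize}
Hence $\|Wu^k-u^{k+1}-u^{k-1}\|\to0$.

\paragraph{Orthonormality.}
For $l\ge1$, orthogonality gives $\E\|x^*u^l\|^2=O(1/n)$. This is the case $k=0$. Since $W$ is Hermitian, the recurrence gives
\[
(u^{k+1})^*u^l=(u^k)^*(u^{l+1}+u^{l-1})-(u^{k-1})^*u^l+o_P(1),
\]
and $(u^k)^*u^l\to\delta_{kl}I$ follows by induction on $k$.

\paragraph{From $W$ to $H$.}
Since $\E(\deg_i/D-1)^2=O(1/D)$, we have $\norm{Ax/D-x}\to0$. For $k\ge1$, the sum $\sum_ja_{ij}U_j^k$ obeys orthogonality conditionally on $\Lambda$. It has $O(n^{k+1})$ terms whose walk avoids the edge $\{i,j\}$, each of second moment $O(qn^{-k})$. It has $O(n^k)$ other terms, each of second moment $O(n^{-k})$. So $\E\|Au^k/D\|^2=O(1/D)$. This proves the lemma for $\tilde H=H$.

\paragraph{From $H$ to $H_{\hat T}$.}
Let $\Bc'=[n]\setminus T_{\eta_n/2}$ and $\Xi_i=\deg_i+\tr S_i+\|U_i^k\|_F^2$. On the event \eqref{eq:sandwich}, two applications of Cauchy--Schwarz give
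\[
\|(H-H_{\hat T})u^k\|_F^2\le\frac1n\sum_{i,j}a_{ij}\,\Xi_i^2\,\Xi_j\,\one_{\{i,j\}\cap\Bc'\ne\emptyset}
\le\Big(\frac1n\sum_i\Xi_i^7\Big)^{1/2}\Big(\frac2n\sum_{i\in\Bc'}\deg_i\Big)^{1/2}.
\]
In the last step we used $\Xi_i^4\Xi_j^2\le\frac23\Xi_i^6+\frac13\Xi_j^6$. Now $\E\Xi_i^7\le CD^7$, while $\E[\deg_i\one_{i\in\Bc'}]\le CD^2e^{-c\sqrt D}$ by \eqref{eq:tail}. So the right side tends to zero. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}\label{sub:gauss}

\paragraph{An approximate eigenbasis.}
Fix $K\ge1$. Put $V_i^K=\rho\sum_{k=0}^K\gamma^{-k}U_i^k$ and $w=(V_i^K/\sqrt n)_i$. By \eqref{eq:sum} with $m=1/\gamma$,
\[
\|(\gamma+1/\gamma-\tilde H)w\|\le2\gamma^{-K}+o_P(1).
\]
Since $\lambda_{d+1}(\tilde H)\le\lambda_0<\gamma+1/\gamma$ w.h.p., it follows that $\norm{w-Pw}\le C\gamma^{-K}+o_P(1)$, with $C$ independent of $K$. Now $Pw=\tilde X^0(x^*Px)^{-1/2}x^*Pw$. Moreover $x^*w\to\rho I$ by Lemma~\ref{lem:paths}, and $x^*Px\to\rho^2I$ by \eqref{eq:visible}. Therefore
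\begin{equation}\label{eq:approx}
\frac1n\sum_i\|V_i-V_i^K\|_F^2=\|\tilde X^0-w\|_F^2\le C\gamma^{-2K}+o_P(1).
\end{equation}

\paragraph{A central limit theorem at two vertices.}
For $j\ge3$, let $V_j'$ be $V_j^{K-1}$ computed from the walks that avoid the vertices $1$ and $2$. By orthogonality, $\E\|V_j'-V_j^{K-1}\|^2=O(1/n)$, and
\[
V_i^K=\rho I+\gamma^{-1}\sum_{j\ge3}W_{ij}V_j'+o_P(1),\qquad i=1,2 .
\]
Condition on the edges that touch neither $1$ nor $2$. The two sums are then independent, and each has independent centered terms in $\Ac$. The sum of the conditional fourth moments is at most $\frac C{nD}\sum_j\|V_j'\|^4$, which tends to zero.

As an element of $\Ac$, the block $W_{ij}$ has covariance $(\Sigma+o(1))/n$. Indeed, $(1-\omega_n)p\le\gamma_n/\sqrt D\to0$, and if $\sigma\ne0$ then $\Ec_{ij}$ has covariance $\Sigma$ by Lemma~\ref{lem:alg}. Let $\mathsf R_V$ denote right multiplication by $V$; its adjoint is $\mathsf R_{V^*}$. By Lemma~\ref{lem:alg}, the conditional covariance of each sum is
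\[
\frac1n\sum_j\mathsf R_{V_j'}\,\Sigma\,\mathsf R_{V_j'^*}+o_P(1)=\Sigma\,\mathsf R_{\frac1n\sum_jV_j'^*V_j'}+o_P(1).
\]
By Lemma~\ref{lem:paths}, $\frac1n\sum_jV_j'^*V_j'\to(1-\gamma^{-2K})I$. Lyapunov's central limit theorem now shows that $(V_1^K,V_2^K)$ converges in law to two independent copies of
\[
\rho I+\gamma^{-1}\sqrt{1-\gamma^{-2K}}\,Z .
\]
The $V_i^K$ are exchangeable. So the empirical mean of any bounded continuous function of them has the corresponding limiting expectation and a vanishing variance. Applying this to bounded Lipschitz functions, using \eqref{eq:approx} and letting $K\to\infty$ proves the proposition. \qed

\begin{thebibliography}{BCSH24}

\bibitem[AB23]{AB} F.~Augeri and A.~Basak. Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices. arXiv preprint, 2023.

\bibitem[ADK21]{ADK} J.~Alt, R.~Ducatez and A.~Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 49, 2021.

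\bibitem[ASV25]{ASV} U.~Adomaityte, G.~Sicuro and P.~Vivo. Sparse corruption in low-rank matrix inference: the PCA benchmark. arXiv:2511.11927.

\bibitem[BBK20]{BBK} F.~Benaych-Georges, C.~Bordenave and A.~Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.

\bibitem[BBP05]{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.

\bibitem[BC19]{BC} C.~Bordenave and B.~Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 2019.

\bibitem[BCSH24]{BCSH} A.~S.~Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv preprint, 2024.

\bibitem[BN11]{BN} F.~Benaych-Georges and R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

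\bibitem[CFKS87]{CFKS} H.~Cycon, R.~Froese, W.~Kirsch and B.~Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[CK25]{CK} S.~Chen and D.~Kunisky. Universal entrywise eigenvector fluctuations in delocalized spiked matrix models and asymptotics of rounded spectral algorithms. arXiv:2512.11785.

\bibitem[DFW26]{DFW} I.~Dumitriu, JD Flynn and Z.~Wang. BBP phase transition for a doubly sparse deformed model. arXiv:2603.04832.

\bibitem[FO05]{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.

\bibitem[G+12]{Gre} A.~Gretton, K.~Borgwardt, M.~Rasch, B.~Sch\"olkopf and A.~Smola. A kernel two-sample test. \emph{J. Mach. Learn. Res.} 13, 2012.

\bibitem[LLV17]{LLV} C.~M.~Le, E.~Levina and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017.

\bibitem[Mas14]{Mas} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{Proc. STOC}, 2014.

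\bibitem[Noi21]{Noi} N.~Noiry. Spectral measures of spiked random matrices. \emph{J. Theoret. Probab.} 34, 2021.

\bibitem[RG18]{RG} E.~Romanov and M.~Gavish. The noise-sensitivity phase transition in spectral group synchronization over compact groups. arXiv:1803.03287.

\bibitem[Sin11]{Sin} A.~Singer. Angular synchronization by eigenvectors and semidefinite programming. \emph{Appl. Comput. Harmon. Anal.} 30, 2011.

\bibitem[SM20]{SM} L.~Stephan and L.~Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. arXiv:2004.07408.

\bibitem[Sod07]{Sod} S.~Sodin. Random matrices, nonbacktracking walks, and orthogonal polynomials. \emph{J. Math. Phys.} 48, 2007.

\bibitem[TY19]{TY} K.~Tikhomirov and P.~Youssef. Outliers in spectrum of sparse Wigner matrices. arXiv:1904.07985.

\bibitem[Zha22]{Zh} A.~Y.~Zhang. Exact minimax optimality of spectral methods in phase synchronization and orthogonal group synchronization. arXiv:2209.04962.

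\end{thebibliography}

\appendix
\section*{Appendix: The algebra spanned by a representation}

We collect the elementary facts about $\Ac$ used above. Recall that $\Sigma$ is the covariance operator of $\pi(g)$ on the real Euclidean space $\Ac$, and that $Z\sim N(0,\Sigma)$.

\begin{lemma}\label{lem:alg}
Under Assumption~\ref{as:2}, the following hold.
\begin{enumerate}
\item $\Sigma$ is positive definite, and commutes with left and right multiplication by elements of $\Ac$. In particular, $QZ$ and $ZQ$ have the law of $Z$ for $Q\in U(\Ac)$.
\item If $\Ac=\F^{d\times d}$, then $Z$ has the law of $\Ec_{12}$.
\item Lebesgue almost every $M\in\Ac$ has a unique nearest point in $\pi(\Gr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The variable $\pi(g)$ is centered and its support spans $\Ac$, so $\Sigma$ is positive definite. Multiplication by $\pi(h)$ on either side is an orthogonal map that preserves the law of $\pi(g)$. It therefore commutes with $\Sigma$, and this extends to $\Ac$ by linearity.

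(2) By (1), $\Sigma(M)=M\Sigma(I)=\Sigma(I)M$. So $\Sigma(I)$ is a scalar matrix, and the scalar is real because $\Sigma$ is symmetric. Thus $Z$ and $\Ec_{12}$ are both isotropic Gaussians, and both have expected squared Frobenius norm $d$.

(3) The nearest points to $M$ are the maximizers of $\Re\tr(\pi(g)^*M)$. Each is a subgradient at $M$ of the convex function $M\mapsto\max_g\Re\tr(\pi(g)^*M)$, which is differentiable almost everywhere.
\end{proof}

\end{document}
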